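\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,indentfirst,cite}
\numberwithin{equation}{section}

\newtheorem{rema}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}_R}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fim}{\hfill$\blacksquare$\medskip}

\title{On the positive periodic waves of the Schr\"odinger-Boussinesq system: classification and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the positive periodic waves of the Schr\"odinger-Boussinesq system for all periods, frequencies and subsonic speeds. A wave with a given minimal period exists precisely above an explicit frequency, and it is unique. It is nondegenerate, it is the only ground state of its mass, and it is orbitally stable under perturbations of the same period. The standing waves are unstable under perturbations of every multiple period. No explicit formula for the waves is used.
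\end{abstract}

\section{Introduction}

This paper deals with periodic traveling waves of the Schr\"odinger-Boussinesq system ($SB$-system, for short)
\begin{equation}\label{SB}
\left\{
\begin{array}{l}
iu_t+u_{xx}+uv=0,\\
v_{tt}-v_{xx}+v_{xxxx}+(|u|^2)_{xx}=0.
\end{array}\right.
\end{equation}
The complex function $u$ is the envelope of a short wave, and the real function $v$ is a longer wave driven by its intensity. The model occurs in the theory of Langmuir solitons \cite{M} and of diatomic lattices \cite{YS}. Any two coupling constants with positive product can be normalized as in \eqref{SB} by rescaling $u$ and $v$.

For $|c|<1$ and real profiles $\psi,\phi$, the pair
\begin{equation}\label{wave}
u=e^{i(\omega-c^2/4)t+icx/2}\,\psi(x-ct),\qquad v=\phi(x-ct)
\end{equation}
solves \eqref{SB} when
\begin{equation}\label{P}
\left\{
\begin{array}{l}
-\psi''+\omega\psi=\psi\phi,\\
-\phi''+b\phi=\psi^2,
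\end{array}\right.
\qquad b=1-c^2.
\end{equation}
A constant of integration in the second equation would only shift $\phi$ and $\omega$, so we omit it. With a general $b>0$, system \eqref{P} also describes standing waves of the Klein-Gordon-Schr\"odinger system and of second harmonic generation in optics.

Solitary waves are well understood. Lopes \cite{Lopes} proved that for all $\omega,b>0$ system \eqref{P} has, up to translation, exactly one solution in $H^1(\R)^2$ with positive components, and that it is nondegenerate. Chen and Wang \cite{CW} recently extended this to dimensions up to five, and Lv and Zhang \cite{LZ} treated the problem at fixed mass in $\R^3$. The stability of explicit solitary waves of $SB$-systems is studied in \cite{hakkaev,MX}.

Much less is known about periodic waves. When $\omega=b$ one can take $\psi=\phi$ and integrate \eqref{P} by elliptic functions. The linearized operator is then controlled by the Lam\'e equation, as in the work of Angulo and Linares \cite{AL}. Farah and Pastor \cite{FP} proved that \eqref{SB} is globally well-posed on the circle, studied the orbital stability of this cnoidal wave for $c=0$, $\omega=1$, and continued it to $\omega$ near $1$. See Natali and Pastor \cite{NP} for related work on the Klein-Gordon-Schr\"odinger system. To our knowledge, the existing periodic stability results are confined to explicit waves and their small perturbations. As \cite{FP} points out, the obstacle is the spectrum of the linearized operator. Even for a single equation, its nondegeneracy amounts to the monotonicity of a period function, which is a delicate matter (see \cite{BDL} and its references). For $\omega\neq b$, system \eqref{P} has two degrees of freedom and no formula for the period is available.

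Our aim is to settle existence, uniqueness and stability for all positive waves. By a \emph{positive solution} we mean a bounded solution of \eqref{P} on $\R$ with $\psi>0$. For $L>0$ put
\begin{equation}\label{thr}
\kappa=\frac{2\pi}{L},\qquad \omega_*=\omega_*(L)=\frac{\kappa^2(\kappa^2+b)}{2b},\qquad M_*=b\,\omega_*L .
\end{equation}

\begin{theo}\label{t1}
Let $b>0$ and $\omega\in\R$.
\begin{enumerate}
\item[$(i)$] Positive solutions exist only if $\omega>0$. Each of them is the constant $(\sqrt{b\omega},\omega)$, or a translate of the solitary wave, or a nonconstant periodic solution.
\item[$(ii)$] A positive solution with minimal period $L$ exists if and only if $\omega>\omega_*(L)$. It is unique up to translation, and has a translate $(\psi_\omega,\phi_\omega)$ whose components are even and strictly decreasing on $[0,L/2]$. For fixed $L$, this pair depends analytically on $\omega$ and tends to the constant solution as $\omega\downarrow\omega_*$.
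\end{enumerate}
\end{theo}

Thus, at each frequency, the periodic orbits are labeled by their period. For $b=\omega=1$ the existence condition becomes $L>2\pi$, as in \cite{FP}.

Next we describe the linearized operator at a positive solution,
\begin{equation}\label{AR}
\A=\begin{pmatrix}2\LL&-2\psi\\-2\psi&-\partial_x^2+b\end{pmatrix},
\qquad \LL=-\partial_x^2+\omega-\phi .
\end{equation}

\begin{theo}\label{t2}
Let $b,L>0$, $\omega>\omega_*(L)$ and $(\psi,\phi)=(\psi_\omega,\phi_\omega)$.
\begin{enumerate}
\item[$(i)$] Every bounded solution of $\A y=0$ on $\R$ is a multiple of $(\psi',\phi')$.
\item[$(ii)$] For every $N\geq1$, the operator $\A$ acting on $NL$-periodic functions has exactly $2N-1$ negative eigenvalues, counted with multiplicity.
\item[$(iii)$] The mass $M(\omega)=\int_0^L\psi_\omega^2\,dx$ satisfies $M'(\omega)>0$, and it maps $(\omega_*,\infty)$ onto $(M_*,\infty)$.
\end{enumerate}
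\end{theo}

To discuss stability we write $u=e^{i(cx/2-c^2t/4)}U(x-ct,t)$, $v=V(x-ct,t)$ and $v_t=W_x(x-ct,t)$. Then \eqref{SB} takes the form
\begin{equation}\label{MF}
iU_t+U_{xx}+UV=0,\quad V_t=(W+cV)_x,\quad W_t=(V-V_{xx}+cW-|U|^2)_x,
\end{equation}
which we consider in $X=H^1_{per}([0,L];\mathbb C)\times H^1_{per}([0,L])\times L^2_{per}([0,L])$. In the original variables, $v$ is $L$-periodic and $u(x+L,t)=e^{icL/2}u(x,t)$, just as for the wave \eqref{wave}. When $cL\in4\pi\mathbb Z$, and in particular when $c=0$, this is the usual periodic problem. The flow conserves $\mathcal F=\int_0^L|U|^2dx$ and
\begin{equation}\label{E}
\mathcal E=\int_0^L\Big\{|U_x|^2+\frac{V_x^2+bV^2}{2}+\frac{(W+cV)^2}{2}-V|U|^2\Big\}dx .
\end{equation}
The \emph{orbit} of an $L$-periodic solution $(\psi,\phi)$ of \eqref{P} is the set of all translates of $(e^{i\vartheta}\psi,\phi,-c\phi)$, $\vartheta\in\R$.

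\begin{theo}\label{t3}
Let $|c|<1$, $b=1-c^2$ and $L,M>0$. The minimizers of $\mathcal E$ on $\{\mathcal F=M\}\subset X$ form a single orbit. It is that of the constant solution with $\omega=M/(bL)$ if $M\leq M_*$, and that of $(\psi_\omega,\phi_\omega)$ with $M(\omega)=M$ if $M>M_*$. All these solutions are orbitally stable in $X$. In particular, every positive wave with minimal period $L$ is orbitally stable in $X$.
\end{theo}

For standing waves this list of stable solutions is complete.

\begin{theo}\label{t4}
Let $c=0$. A positive $L$-periodic solution is orbitally stable in $X$ if and only if it has minimal period $L$, or it is constant and $\omega\leq\omega_*(L)$. If its minimal period is $L/N$, the linearized flow has exactly $2N-2$ linearly independent growing eigenmodes, and their eigenvalues are real.
\end{theo}

We do not treat profiles that change sign, of which there can be many \cite{YCM}, or complex profiles with nonconstant phase. No instability is claimed for $c\neq0$.

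The heart of the paper is the proof of $(i)$ and $(iii)$ in Theorem \ref{t2}. On the line one can test a null vector against the generator of dilations, but this function is not periodic. We work instead with the Wronskian $Z$ of a solution of the linearized system and the logarithmic derivative $q=-\psi'/\psi$. Two exact identities give the integrals of $Z$ against $1$ and $\psi^2$. A degeneracy, at fixed frequency or at fixed mass, is incompatible with these identities if $Z$ crosses the relevant levels only upwards. We prove this crossing property by adding to the solution a linearly growing corrector. The corrector produces a source term, and the source is positive because $\phi'/(\log\psi)'$ is monotone on a half period.

Several other ingredients are adapted from earlier work. Lemma \ref{order} is a version, with a source term, of the ordering argument for fourth order equations of Amick and Toland \cite{AT} and van den Berg \cite{vdB}. That argument underlies the classification of Delaunay-type solutions in \cite{FK,K}. Monotone quotients of the two components are used, in a different way, in \cite{LZ}. The passage from nondegeneracy to uniqueness by continuation follows the scheme of \cite{Lopes}, and stability is deduced as in Cazenave and Lions \cite{CL}. For instability we use a variational growth rate, as in \cite{HG}, and the usual bootstrap (see \cite{SS}).

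The paper is arranged as follows. Section 2 contains preliminaries. Symmetry and monotonicity are proved in Section 3, and nondegeneracy in Section 4. Section 5 completes the classification. Section 6 is devoted to the spectrum and to stability.

\section{Notations and Preliminaries}

We denote the $L^2$ inner product over a period by $\langle\cdot,\cdot\rangle$, its norm by $\|\cdot\|$, and we set $Q_R(y)=\langle\A y,y\rangle$. Solutions of \eqref{P} are real analytic, since the system is polynomial. For an $L$-periodic positive solution, $\LL\psi=0$ and $\psi>0$. Hence $\LL\geq0$ on periodic functions, with kernel spanned by $\psi$.

\begin{lemm}\label{gwp}
For $|c|<1$, system \eqref{MF} is globally well-posed in $X$, and $\mathcal E$, $\mathcal F$ are conserved.
\end{lemm}
\textbf{Proof.} The linear part generates a unitary group on $X$. The nonlinearity $(iUV,0,-(|U|^2)_x)$ is a bounded quadratic map of $X$ into itself, and likewise for smoother Sobolev spaces. The contraction principle gives local solutions, and approximation by smooth ones gives the conservation laws. Since $b>0$ and
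\begin{equation}\label{cub}
\Big|\int_0^LV|U|^2dx\Big|\leq C\|V\|_{H^1}\,\mathcal F,
\end{equation}
bounds on $\mathcal E$ and $\mathcal F$ imply a bound in $X$. \fim

\begin{defi}
An $L$-periodic solution of \eqref{P} with orbit $\mathcal O$ is orbitally stable in $X$ if, given $\varepsilon>0$, there is $\delta>0$ such that every solution of \eqref{MF} starting within distance $\delta$ of $\mathcal O$ stays within distance $\varepsilon$ of $\mathcal O$ for all $t\geq0$.
\end{defi}

The following comparison principle will be applied both to \eqref{P} and to its linearization.

\begin{lemm}\label{order}
Let $a_0,a_1,a_2$ be positive continuous functions on $\R$, let $s$ be continuous, and suppose that
\[
(a_0h')'=a_1k,\qquad k''=bk+a_2h+s\qquad\text{on }\R .
\]
Assume that $|k(x)|\leq C(1+|x|)$ and that $h(x_0)=h'(x_0)=0$ for some $x_0$.
\begin{enumerate}
\item[$(i)$] If $s\equiv0$, then $h\equiv k\equiv0$.
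\item[$(ii)$] If $s>0$, then $k(x_0)<0$.
\end{enumerate}
\end{lemm}
\textbf{Proof.} Suppose $s\geq0$ and $k(x_0)\geq0$. Reflecting about $x_0$ if necessary, we may assume $k'(x_0)\geq0$. The vector $(h,a_0h',k,k')$ solves a first order linear system with nonnegative coefficients, source and initial data. By Picard iteration its four components are nonnegative on $[x_0,\infty)$. There $k''\geq bk$, so $e^{-\sqrt b\,x}(k'+\sqrt b\,k)$ is nonnegative and nondecreasing. If it were positive somewhere, $k$ would grow exponentially. Hence $k\equiv0$ on $[x_0,\infty)$.

This is impossible if $s>0$, which proves $(ii)$. If $s\equiv0$, we can always arrange $k(x_0)\geq0$ by changing the sign of $(h,k)$. Then all Cauchy data vanish at $x_0$, and $(i)$ follows. \fim

\section{Symmetry and monotonicity}

\begin{lemm}\label{sym}
A positive solution is symmetric about every critical point of $\psi$.
\end{lemm}
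\textbf{Proof.} Given two positive solutions $(\psi_j,\phi_j)$, put $h=\psi_1/\psi_2-1$ and $k=\phi_2-\phi_1$. Then
\[
(\psi_2^2h')'=\psi_1\psi_2\,k,\qquad k''=bk+\psi_2(\psi_1+\psi_2)h .
\]
By Lemma \ref{order}$(i)$, the two solutions coincide if $(\psi_1,\psi_1')=(\psi_2,\psi_2')$ at one point. Apply this to a solution and its reflection about a critical point of $\psi$. \fim

\noindent\textbf{Proof of Theorem \ref{t1}$(i)$.} By boundedness, $\phi=K*\psi^2>0$, where $K(x)=e^{-\sqrt b|x|}/(2\sqrt b)$. A bounded function on $\R$ is neither strictly convex nor strictly concave. Since $\psi''=(\omega-\phi)\psi$, the function $\phi-\omega$ must vanish somewhere, and so $\omega>0$.

If $\psi$ is constant, we get the constant solution. Otherwise its critical points are isolated. If $x_0<x_1$ are consecutive critical points, Lemma \ref{sym} shows that the solution is periodic with minimal period $2(x_1-x_0)$.

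If there is at most one critical point, then $\psi$ is either monotone, or symmetric about a point and monotone on each side. It therefore has limits at $\pm\infty$, each equal to $\sup\psi$ or $\inf\psi$. If $a$ is one of these limits, then $\phi\to a^2/b$ and $\psi''\to a(\omega-a^2/b)$, which must be zero. If $a^2=b\omega$, then $\psi^2-b\omega$ has one sign, so $\phi-\omega=K*(\psi^2-b\omega)$ never vanishes, a contradiction. Thus $(\psi,\phi)\to0$ at both ends. The origin is a hyperbolic equilibrium, so the decay is exponential. The uniqueness theorem of \cite{Lopes} quoted in the Introduction completes the proof. \fim

Set $\ell=L/2$. We say that a positive solution is \emph{single-lobe} if it is even and $L$-periodic and $\psi'<0$ on $(0,\ell)$. By the preceding proof, every positive solution with minimal period $L$ has exactly one single-lobe translate. For the rest of this section and in Section 4 we fix a single-lobe solution, and we put
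\[
\rho=\psi^2,\qquad q=-\psi'/\psi,\qquad p=-\phi' .
\]
From \eqref{P} we get
\begin{equation}\label{ric}
\rho'=-2\rho q,\qquad q'=q^2+\phi-\omega,
\end{equation}
and, after one differentiation,
\begin{equation}\label{qp}
-(\rho q')'=\rho p,\qquad -p''+bp=2\rho q .
\end{equation}
The functions $q$ and $p$ are odd about $0$ and about $\ell$, and $q>0$ on $(0,\ell)$. The maximum principle and Hopf's lemma, applied first to $p$ and then to $q$, give
\begin{equation}\label{hopf}
p>0\ \text{ on }(0,\ell),\qquad p'(0)>0>p'(\ell),\qquad q'(0)>0>q'(\ell).
\end{equation}
Consequently, the quotients
\[
m=\frac pq,\qquad \theta=\frac{m}{2\rho}=\frac{\phi'}{\rho'},\qquad z=\frac{q''}{q}=2q'-m
\]
extend to even, $L$-periodic, analytic functions on $\R$, with $m,\theta>0$.

\begin{lemm}\label{mono}
On $[0,\ell]$ we have $\theta'\geq0$ and $m'\leq0$.
\end{lemm}
\textbf{Proof.} From \eqref{ric} and \eqref{qp},
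\[
\frac{p''}{p}=b-\frac1\theta,\qquad
\frac{\rho'''}{\rho'}=z-6q'+4q^2=4(\omega-\phi)-2\rho\theta .
\]
Since $p=\theta\cdot(-\rho')=mq$, it follows that
\begin{align}
\big((\rho')^2\theta'\big)'&=2\rho pq\,N_1,& N_1&=b-\frac1\theta+4(\phi-\omega)+2\rho\theta,\label{N1}\\
(q^2m')'&=pq\,N_2,& N_2&=b-\frac1\theta-z.\label{N2}
\end{align}
Also $z'=2q''-m'=2qz-m'$, that is,
\begin{equation}\label{zeq}
(\rho z)'=-\rho m' .
\end{equation}

Suppose that $\theta'<0$ on a maximal subinterval $(x_1,x_2)$ of $(0,\ell)$. The function $(\rho')^2\theta'$ is negative inside this interval and vanishes at its ends. By \eqref{N1}, $N_1$ is negative at some point and positive at a later one. But $\theta$, $\phi$ and $\rho$ all decrease on $(x_1,x_2)$, and so does $N_1$. This contradiction shows that $\theta'\geq0$. In particular, $b-1/\theta$ is nondecreasing.

Now suppose that $m'>0$ somewhere in $(0,\ell)$. By analyticity there is a rightmost maximal subinterval $(x_1,x_2)$ on which $m'>0$. The function $q^2m'$ vanishes at $x_1$ and $x_2$. By \eqref{hopf} we have $z(\ell)<0$, and by \eqref{zeq} $\rho z$ is nondecreasing on $[x_2,\ell]$. Hence $z(x_2)<0$. On $(x_1,x_2)$ the function $\rho z$ is strictly decreasing. So there is $x_0\in[x_1,x_2)$ such that $z>0$ on $(x_1,x_0)$ and $z<0$ on $(x_0,x_2]$; the first interval may be empty.

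On $(x_0,x_2)$ we have $z'=2qz-m'<0$, so $N_2$ is increasing. As $q^2m'$ is positive and tends to zero at $x_2$, \eqref{N2} shows that $N_2<0$ at points arbitrarily close to $x_2$. Therefore $N_2<0$ on $[x_0,x_2)$. If $x_0>x_1$, then $z(x_0)=0$, and hence $b-1/\theta(x_0)<0$. On $(x_1,x_0)$ we then have $b-1/\theta<0$ and $z>0$, so $N_2<0$ there as well. Thus $q^2m'$ is strictly decreasing on $(x_1,x_2)$, although it vanishes at both ends. This is a contradiction. \fim

\section{Nondegeneracy}

Since $\LL(\psi h)=-(\rho h')'/\psi$, the equation $\A(\psi h,\chi)=(-2\nu\psi,0)$, where $\nu\in\R$, is equivalent to
\begin{equation}\label{lin}
-(\rho h')'=\rho(\chi-\nu),\qquad -\chi''+b\chi=2\rho h .
\end{equation}
The number $\nu$ represents the variation of the frequency. By \eqref{qp}, the pair $(q,p)$ solves \eqref{lin} with $\nu=0$. To a solution of \eqref{lin} we associate the Wronskian
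\[
Z=hq'-h'q .
\]
The next lemma is the key step of the paper.

\begin{lemm}\label{cross}
Let $(h,\chi)$ be a bounded solution of \eqref{lin} on $\R$.
\begin{enumerate}
\item[$(i)$] If $\nu=0$ and $Z$ vanishes at some point, then $(h,\chi)$ is a multiple of $(q,p)$.
\item[$(ii)$] Let $x_0\in(0,\ell)$ and $\lambda=Z(x_0)$. If $\lambda\geq0$ and $2\lambda>\nu$, then $Z'(x_0)>0$.
\end{enumerate}
\end{lemm}
\textbf{Proof.} $(i)$ By \eqref{hopf}, the vector $(q,q')$ never vanishes. If $Z(x_0)=0$, we can subtract a multiple of $(q,p)$ so that $h(x_0)=h'(x_0)=0$. Now apply Lemma \ref{order}$(i)$ with $k=-\chi$.

$(ii)$ The function $q$ solves the Hill equation $y''=zy$. Let $\sigma$ be a second solution, normalized by
\begin{equation}\label{wr}
\sigma'q-\sigma q'=1 .
\end{equation}
Then $\sigma(x+L)-\sigma(x)$ is a constant multiple of $q$, so $|\sigma(x)|\leq C(1+|x|)$. Using $z=2q'-m$ and \eqref{wr}, we find
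\begin{equation}\label{s1}
-(\rho\sigma')'=-\rho(z\sigma-2q\sigma')=\rho(m\sigma+2).
\end{equation}
The second equation in \eqref{qp} reads $m''q+2m'q'+mzq=(bm-2\rho)q$. Therefore
\[
q(m\sigma)''=q(m''\sigma+2m'\sigma'+mz\sigma)=(bm-2\rho)q\sigma+2m'(\sigma'q-\sigma q'),
\]
which gives
\begin{equation}\label{s2}
-(m\sigma)''+b\,m\sigma=2\rho\sigma-\frac{2m'}{q}.
\end{equation}
The quotient $m'/q$ is analytic, even and $L$-periodic, because $m'$ vanishes at the simple zeros of $q$. By Lemma \ref{mono} it is nonpositive on all of $\R$.

For $a\in\R$ define
\[
H=h+\lambda\sigma+aq,\qquad k=-\big[\chi-\nu+\lambda(m\sigma+2)+ap\big].
\]
Combining \eqref{qp}, \eqref{lin}, \eqref{s1} and \eqref{s2}, we obtain
\[
(\rho H')'=\rho k,\qquad k''=bk+2\rho H+s,\qquad s=(2\lambda-\nu)b-2\lambda\frac{m'}{q}>0 .
\]
Moreover, $k$ grows at most linearly, and $Hq'-H'q=Z-\lambda$ by \eqref{wr}. Choose $a$ so that $H(x_0)=0$. Since $Z(x_0)=\lambda$ and $q(x_0)>0$, we also have $H'(x_0)=0$. Lemma \ref{order}$(ii)$ now yields $k(x_0)<0$. Finally $H''(x_0)=k(x_0)$, and so
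\[
Z'(x_0)=(Hq''-H''q)(x_0)=-k(x_0)q(x_0)>0 .
\]
\fim

In the rest of this section all integrals are over $(0,\ell)$.

\begin{lemm}\label{ident}
Let $(h,\chi)$ be an even $L$-periodic solution of \eqref{lin}, and let $\mu=\int\rho h$. Then
\begin{equation}\label{id}
\int(Z-\nu)=-\frac{2\mu}{b},\qquad \int\rho\,(Z-\nu)=-2\omega\mu .
\end{equation}
\end{lemm}
\textbf{Proof.} The functions $q,\phi',h',\chi'$ vanish at $0$ and $\ell$, so no boundary terms appear below. Since $2q=\rho\,(1/\rho)'$,
\[
\int Z=-2\int h'q=-\int\rho h'\Big(\frac1\rho\Big)'=\int\frac{(\rho h')'}{\rho}=\int(\nu-\chi).
\]
Integration of the second equation in \eqref{lin} gives $b\int\chi=2\mu$, and the first identity follows. Next, by \eqref{ric},
\[
\int\rho Z=\int h\big[\rho q'+(\rho q)'\big]=2\int\rho h(q'-q^2)=2\int\rho h\phi-2\omega\mu .
\]
By \eqref{P} and \eqref{lin}, we have $2\int\rho h\phi=\int\phi(-\chi''+b\chi)=\int\rho\chi=\nu\int\rho$. This proves the second identity. \fim

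\begin{prop}\label{nondeg}
For every single-lobe solution the following hold.
\begin{enumerate}
\item[$(i)$] Every bounded solution of \eqref{lin} with $\nu=0$ is a multiple of $(q,p)$.
\item[$(ii)$] Every even $L$-periodic solution of \eqref{lin} with $\nu=1$ satisfies $\int\rho h\neq0$.
\end{enumerate}
\end{prop}
\textbf{Proof.} $(i)$ Let $y=(h,\chi)$ be a bounded solution. Its odd part is a solution whose Wronskian vanishes at $0$, so it is a multiple of $(q,p)$ by Lemma \ref{cross}$(i)$. We may thus assume that $y$ is even. The same argument at the point $\ell$ gives $y(x)-y(L-x)=a\,(q,p)(x)$ for some $a$. As $y(L-x)=y(x-L)$ and $y$ is bounded, $a=0$. Hence $y$ is even and $L$-periodic.

Suppose $y\neq0$. Then $y$ is not a multiple of the odd pair $(q,p)$, so $Z$ has no zeros, and we may assume $Z>0$. By Lemma \ref{cross}$(ii)$, $Z$ is increasing on $(0,\ell)$. Since $\rho$ is decreasing, Chebyshev's inequality gives $\int\rho Z\leq\bar\rho\int Z$, where $\bar\rho$ is the mean of $\rho$. Integrating the second equations of \eqref{P} and \eqref{ric}, we get
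\begin{equation}\label{mean}
\bar\rho=\frac b\ell\int\phi=b\omega-\frac b\ell\int q^2<b\omega .
\end{equation}
Thus $\int\rho Z<b\omega\int Z$. However, \eqref{id} with $\nu=0$ implies $\int\rho Z=b\omega\int Z$, a contradiction.

$(ii)$ Suppose $\mu=0$. By \eqref{id}, $Z-1$ is orthogonal to both $1$ and $\rho$. In particular it has a zero $x_0\in(0,\ell)$. By Lemma \ref{cross}$(ii)$ with $\lambda=\nu=1$, its derivative is positive at each zero in $(0,\ell)$. So $Z<1$ on $(0,x_0)$ and $Z>1$ on $(x_0,\ell)$. It follows that $\int(\rho-\rho(x_0))(Z-1)<0$, which contradicts the orthogonality. \fim

\section{Existence and uniqueness of periodic waves}

Fix $b,L>0$. Let $\mathcal C$ be the space of pairs of even $L$-periodic $C^2$ functions. Let $\mathcal S\subset(0,\infty)\times\mathcal C$ be the set of triples $(\omega,\psi,\phi)$ for which $(\psi,\phi)$ is a single-lobe solution with frequency $\omega$. Put $P_*=(\omega_*,\sqrt{b\omega_*},\omega_*)$.

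\begin{lemm}\label{comp}
The frequency has a positive lower bound on $\mathcal S$. Every sequence in $\mathcal S$ with bounded frequencies has a subsequence converging to a point of $\mathcal S\cup\{P_*\}$. Moreover, $\omega\leq C\int_0^L\psi^2dx$ on $\mathcal S$, with $C=C(b,L)$.
\end{lemm}
\textbf{Proof.} At an extremum of $q$, \eqref{ric} gives $q^2=\omega-\phi<\omega$. Hence $|q|<\sqrt\omega$ everywhere, and $\max\rho\leq e^{\sqrt\omega L}\min\rho$. At the maximum of $\psi$ we have $\phi\geq\omega$. The formula $\phi=K*\rho$ then shows that
\[
\omega\leq\max\phi\leq\min\Big\{\frac{\max\rho}{b},\ C\int_0^L\rho\,dx\Big\}.
\]
This proves the last assertion. Since $\min\rho<b\omega$ by \eqref{mean}, it also gives
\begin{equation}\label{bounds}
b\omega e^{-\sqrt\omega L}\leq\rho\leq b\omega e^{\sqrt\omega L},\qquad 0<\phi\leq\omega e^{\sqrt\omega L}.
\end{equation}
The first Dirichlet eigenvalue of $-\partial_x^2$ on $(0,\ell)$ is $\kappa^2$. So \eqref{qp} implies
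\[
\kappa^2(\min\rho)\int_0^\ell q^2\leq\int_0^\ell\rho\,(q')^2=\int_0^\ell\rho qp\leq\frac{2(\max\rho)^2}{\kappa^2+b}\int_0^\ell q^2 .
\]
Therefore $\omega_*\leq\omega e^{2\sqrt\omega L}$, and $\omega$ is bounded away from zero.

Consider a sequence in $\mathcal S$ with $\omega_n\to\omega$. By \eqref{bounds} and \eqref{P}, a subsequence converges in $\mathcal C$ to a positive solution with $\psi'\leq0$ on $[0,\ell]$. If $\psi$ has no critical point in $(0,\ell)$, the limit belongs to $\mathcal S$. If it has one, then $\psi$ is both monotone and symmetric near that point, by Lemma \ref{sym}. By analyticity the limit is then the constant solution.

In the latter case, \eqref{qp} shows that $(q_n,p_n)/\|q_n\|$ is bounded in $H^2(0,\ell)^2$. A subsequence converges in $C^1$ to a pair $(\hat q,\hat p)$, vanishing at $0$ and $\ell$, such that
\[
-\hat q''=\hat p,\qquad -\hat p''+b\hat p=2b\omega\,\hat q,\qquad \hat q\geq0,\quad \hat q\not\equiv0 .
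\]
Testing against $\sin\kappa x$ gives $\kappa^2(\kappa^2+b)=2b\omega$, that is, $\omega=\omega_*$. \fim

\noindent\textbf{Proof of Theorem \ref{t1}$(ii)$.} We write \eqref{P} as $\Phi=0$, where
\[
\Phi(\omega,\psi,\phi)=\big(2(-\psi''+\omega\psi-\psi\phi),\ -\phi''+b\phi-\psi^2\big).
\]
This is an analytic map from $\R\times\mathcal C$ to the even $L$-periodic continuous pairs. Its derivative in $(\psi,\phi)$ is $\A$, a Fredholm operator of index zero. At a point of $\mathcal S$ it is injective on $\mathcal C$, by Proposition \ref{nondeg}$(i)$. The Implicit Function Theorem shows that the nearby zeros of $\Phi$ form an analytic graph over $\omega$. They belong to $\mathcal S$, since $\psi''(0)<0<\psi''(\ell)$ by \eqref{hopf}. Hence each connected component of $\mathcal S$ is an analytic graph over an open interval $(\omega_-,\omega_+)$.

At a finite endpoint of this interval, the graph cannot accumulate at a point of $\mathcal S$, for it would then extend further. By Lemma \ref{comp}, it converges to $P_*$. Since $\omega_-$ is finite, we conclude that $\omega_-=\omega_*$, and then that $\omega_+=\infty$.

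It remains to show that exactly one component has $P_*$ in its closure. At the constant solution, $\A$ acts on the Fourier mode with wave number $\xi$ by the matrix
\begin{equation}\label{mat}
\begin{pmatrix}2\xi^2&-2\sqrt{b\omega}\\-2\sqrt{b\omega}&\xi^2+b\end{pmatrix},
\end{equation}
whose trace is positive and whose determinant is $2\xi^2(\xi^2+b)-4b\omega$. At $\omega=\omega_*$, the kernel of $\A$ in $\mathcal C$ is therefore one-dimensional and corresponds to $\xi=\kappa$. The associated eigenvalue crosses zero with nonzero speed as $\omega$ varies. By the theorem on bifurcation from a simple eigenvalue \cite{CR}, the nonconstant zeros of $\Phi$ near $P_*$ are the points with $\tau\neq0$ of a single curve through $P_*$, along which
\[
\psi=\sqrt{b\,\omega(\tau)}+\tau\cos\kappa x+o(\tau)\qquad\text{in }C^2 .
\]
For small $\tau$, these points belong to $\mathcal S$ precisely when $\tau>0$. So $\mathcal S$ is nonempty, and its points near $P_*$ lie on one connected arc. Thus $\mathcal S$ is a single graph over $(\omega_*,\infty)$. The monotonicity of $\phi_\omega$ is contained in \eqref{hopf}. \fim

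\noindent\textbf{Proof of Theorem \ref{t2}$(i)$ and $(iii)$.} Part $(i)$ restates Proposition \ref{nondeg}$(i)$. For $(iii)$, the pair $(h,\chi)=(\partial_\omega\psi_\omega/\psi_\omega,\ \partial_\omega\phi_\omega)$ is an even $L$-periodic solution of \eqref{lin} with $\nu=1$. By Proposition \ref{nondeg}$(ii)$,
\[
M'(\omega)=4\int_0^\ell\rho h\neq0\qquad\text{for all }\omega>\omega_* .
\]
We have $M(\omega)\to M_*$ as $\omega\downarrow\omega_*$, and $M(\omega)\to\infty$ as $\omega\to\infty$ by Lemma \ref{comp}. Hence $M'>0$, and the range of $M$ is $(M_*,\infty)$. \fim

\section{Stability and instability of periodic waves}

\subsection{Spectral analysis}

Let $\mathcal H_N$ be the orthogonal complement of the $L$-periodic pairs in $L^2_{per}([0,NL])^2$. It is invariant under $\A$ whenever $(\psi,\phi)$ is $L$-periodic.

\begin{lemm}\label{sub}
At $(\psi_\omega,\phi_\omega)$, the restriction of $\A$ to $\mathcal H_N$ has exactly $2N-2$ negative eigenvalues.
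\end{lemm}
\textbf{Proof.} The coefficients of $\A$ depend continuously on $\omega\in[\omega_*,\infty)$ in the uniform norm, with the constant solution at $\omega_*$. For $\omega>\omega_*$ there is no kernel in $\mathcal H_N$, by Theorem \ref{t2}$(i)$. For $\omega=\omega_*$, the wave numbers present in $\mathcal H_N$ are $\xi=j\kappa/N$ with $j\notin N\mathbb Z$. For these, the matrix \eqref{mat} is invertible. It has one negative eigenvalue if $|j|<N$ and none otherwise. The number of negative eigenvalues is thus $2N-2$ at $\omega_*$, and it cannot change along the branch. \fim

For a positive $L$-periodic solution, set
\[
Y=\big\{(f,\chi)\in H^1_{per}([0,L])^2:\ \langle\psi,f\rangle=\langle1,\chi\rangle=0\big\}.
\]

\begin{lemm}\label{neg}
Suppose that a positive $L$-periodic solution has minimal period $L/N$ with $N\geq2$, or that it is constant and $\omega>\omega_*(L)$. Then $Q_R(y)<0$ for some $y\in Y$.
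\end{lemm}
\textbf{Proof.} In the first case apply Lemma \ref{sub} with $L/N$ in place of $L$. The resulting eigenfunctions are orthogonal to all $L/N$-periodic pairs, in particular to $(\psi,0)$ and $(0,1)$. In the second case use \eqref{mat} with $\xi=\kappa$. \fim

\subsection{Orbital stability}

\noindent\textbf{Proof of Theorem \ref{t3}.} Let $e(M)$ be the infimum of $\mathcal E$ on $\{\mathcal F=M\}$, which is finite by \eqref{cub}. Consider a sequence in $X$ along which
\begin{equation}\label{minseq}
\mathcal F\to M,\qquad \mathcal E\to e(M).
\end{equation}
It is bounded by \eqref{cub}, so a subsequence converges weakly. Both $\mathcal F$ and the cubic term in \eqref{E} pass to the limit, by compactness of the Sobolev embedding. The quadratic part of $\mathcal E+\mathcal F$ is the square of an equivalent Hilbert norm on $X$. It follows that the limit is a minimizer and that the convergence is strong.

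Let $(U,V,W)$ be any minimizer. Then $W=-cV$ and $-V''+bV=|U|^2$. Also, $U$ minimizes the Rayleigh quotient of $-\partial_x^2-V$, so $U=e^{i\vartheta}\psi$ with $\psi>0$ and $\vartheta$ constant. Hence $(\psi,V)$ is a positive $L$-periodic solution of \eqref{P} for some $\omega$. The second variation of $\mathcal E+\omega\mathcal F$ in the real direction $(f,\chi,-c\chi)$ is $Q_R(f,\chi)$. Minimality thus gives
\begin{equation}\label{pos}
Q_R(f,\chi)\geq0\qquad\text{whenever }\langle\psi,f\rangle=0 .
\end{equation}
By Lemma \ref{neg} and Theorem \ref{t1}, only two possibilities remain. Either the solution is constant with $\omega\leq\omega_*$, and then $M=b\omega L\leq M_*$. Or it is a translate of $(\psi_\omega,\phi_\omega)$, and then $M=M(\omega)>M_*$. In both cases $M$ determines $\omega$, by Theorem \ref{t2}$(iii)$. So the minimizers form the single orbit $\mathcal O$ described in the statement.

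Suppose that $\mathcal O$ is not stable. Then there are solutions of \eqref{MF} whose data approach $\mathcal O$, and whose values at suitable times $t_n$ stay at distance at least $\varepsilon>0$ from $\mathcal O$. By Lemma \ref{gwp}, these values satisfy \eqref{minseq}. A subsequence therefore converges to a point of $\mathcal O$, a contradiction. \fim

\noindent\textbf{Proof of Theorem \ref{t2}$(ii)$.} Every $(\psi_\omega,\phi_\omega)$ is a minimizer for its own mass. The argument above shows this for any $b>0$, since only the form \eqref{E} of $\mathcal E$ was used. Hence \eqref{pos} holds, and $\A$ has at most one negative eigenvalue on $L$-periodic pairs. It has exactly one, because $Q_R(\psi,\phi)=-3\int_0^L\psi^2\phi\,dx<0$. Lemma \ref{sub} supplies the other $2N-2$. \fim

\subsection{Instability}

Let $c=0$, so that $b=1$, and let $(\psi,\phi)$ be a positive $L$-periodic solution. Write
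\[
U=e^{i\omega t}(\psi+f+ig),\qquad V=\phi+\chi,\qquad \zeta=(f+ig,\chi,W).
\]
Then \eqref{MF} becomes $\zeta_t=\mathcal G\zeta+\mathcal N(\zeta)$, with $\|\mathcal N(\zeta)\|_X\leq C\|\zeta\|_X^2$. The linear equation $\zeta_t=\mathcal G\zeta$ reads
\begin{equation}\label{G}
f_t=\LL g,\quad g_t=-\LL f+\psi\chi,\quad \chi_t=W_x,\quad W_t=(\chi-\chi_{xx}-2\psi f)_x .
\end{equation}
The operator $\mathcal G$ is a bounded perturbation of the generator of a unitary group, so it generates a group on $X$. For $y=(f,\chi)$ with $\langle\psi,f\rangle=\langle1,\chi\rangle=0$, put
\[
\|y\|_*^2=2\langle\LL^{-1}f,f\rangle+\|\partial_x^{-1}\chi\|^2,
\]
where the inverses are taken on the orthogonal complements of $\psi$ and $1$, respectively. This norm is equivalent to the $H^{-1}$ norm. By interpolation,
\begin{equation}\label{gard}
Q_R(y)\geq c_0\|y\|_{H^1}^2-C\|y\|_*^2\qquad(y\in Y)
\end{equation}
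for some $c_0>0$. Denote the bilinear forms of $Q_R$ and $\|\cdot\|_*^2$ by $Q_R(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle_*$. The problem
\begin{equation}\label{pencil}
y\in Y,\qquad Q_R(y,\eta)=\tau\langle y,\eta\rangle_*\quad\text{for all }\eta\in Y
\end{equation}
then has a discrete sequence of real eigenvalues $\tau$. The number of negative ones equals the Morse index of $Q_R$ on $Y$.

\begin{lemm}\label{grow}
For $\lambda\neq0$, the eigenvectors of $\mathcal G$ with eigenvalue $\lambda$ correspond bijectively to those of \eqref{pencil} with $\tau=-\lambda^2$. If the lowest eigenvalue of \eqref{pencil} is $-\Lambda^2$ with $\Lambda>0$, then
\[
\|e^{t\mathcal G}\zeta_0\|_X\leq Ce^{\sqrt2\Lambda t}\|\zeta_0\|_X,\qquad t\geq0 .
\]
\end{lemm}
\textbf{Proof.} For an eigenvector with $\lambda\neq0$, \eqref{G} gives $y=(f,\chi)\in Y$ and
\[
g=\lambda\LL^{-1}f+a\psi,\qquad W=\lambda\partial_x^{-1}\chi,
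\]
with a constant $a$. Substitution in the second and fourth equations of \eqref{G} yields \eqref{pencil} with $\tau=-\lambda^2$. Conversely, given a solution of \eqref{pencil}, these formulas define an eigenvector, with $a$ fixed by the Lagrange multiplier of the constraint $\langle\psi,f\rangle=0$.

For the estimate we may assume that $\zeta_0$ is smooth. The flow \eqref{G} conserves $\langle\psi,f\rangle$, $\langle1,\chi\rangle$, the mean $\bar W$ of $W$, and
\[
Q_R(y)+2\langle\LL g,g\rangle+\|W\|^2 .
\]
Hence $\eta(t)=y(t)-y(0)$ belongs to $Y$, and
\begin{equation}\label{en}
\|\eta_t\|_*^2=2\langle\LL g,g\rangle+\|W-\bar W\|^2\leq C\|\zeta_0\|_X^2-Q_R(y).
\end{equation}
A convex combination of \eqref{gard} and $Q_R(\eta)\geq-\Lambda^2\|\eta\|_*^2$ gives
\[
Q_R(\eta)\geq2c_1\|\eta\|_{H^1}^2-2\Lambda^2\|\eta\|_*^2
\]
for some $c_1>0$. We also have $Q_R(y)\geq Q_R(\eta)-c_1\|\eta\|_{H^1}^2-C\|\zeta_0\|_X^2$. Therefore
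\[
\|\eta_t\|_*^2+c_1\|\eta\|_{H^1}^2\leq2\Lambda^2\|\eta\|_*^2+C\|\zeta_0\|_X^2 .
\]
By Gronwall's lemma, $\|\eta\|_*\leq Ce^{\sqrt2\Lambda t}\|\zeta_0\|_X$. The same bound follows for $\|\eta\|_{H^1}$ and $\|\eta_t\|_*$. In view of \eqref{en}, this controls all of $\zeta$ except $\langle\psi,g\rangle$. That quantity is estimated by integrating $\frac{d}{dt}\langle\psi,g\rangle=\langle\psi^2,\chi\rangle$. \fim

\noindent\textbf{Proof of Theorem \ref{t4}.} Suppose that the minimal period is $L/N$. The space $Y$ is the $Q_R$-orthogonal sum of its $L/N$-periodic part and of the $H^1$ pairs orthogonal to all $L/N$-periodic ones. On the first summand $Q_R\geq0$, by \eqref{pos} for the period $L/N$. On the second its index is $2N-2$, by Lemma \ref{sub}. The assertion on growing modes now follows from Lemma \ref{grow}.

The stable cases are covered by Theorem \ref{t3}. In all other cases Lemma \ref{neg} applies, so the lowest eigenvalue $-\Lambda^2$ of \eqref{pencil} is negative. Choose $\zeta_*\in X$ with $\mathcal G\zeta_*=\Lambda\zeta_*$ and $\|\zeta_*\|_X=1$. Let $\zeta$ be the nonlinear solution with $\zeta(0)=\delta\zeta_*$. As long as $\|\zeta(t)\|_X\leq2\delta e^{\Lambda t}$, Duhamel's formula and Lemma \ref{grow} give
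\[
\|\zeta(t)-\delta e^{\Lambda t}\zeta_*\|_X\leq C\int_0^te^{\sqrt2\Lambda(t-t')}\delta^2e^{2\Lambda t'}dt'\leq C_1\delta^2e^{2\Lambda t}.
\]
Fix $0<\varepsilon<1/C_1$ and let $\delta<\varepsilon$. By continuity, this estimate holds up to the time $T$ defined by $\delta e^{\Lambda T}=\varepsilon$. Thus $\|\zeta(T)-\varepsilon\zeta_*\|_X\leq C_1\varepsilon^2$.

The orbit $\mathcal O$ is a compact smooth submanifold of $X$, invariant under phase rotations. Its tangent space at $(\psi,\phi,0)$ lies in the kernel of $\mathcal G$, and so does not contain $\zeta_*$. Consequently, there is $c_2>0$ such that
\[
\operatorname{dist}\big((\psi,\phi,0)+\varepsilon\zeta_*,\,\mathcal O\big)\geq c_2\varepsilon
\]
for all small $\varepsilon$. Take $\varepsilon$ so small that also $C_1\varepsilon\leq c_2/2$. At time $T$ the solution is then at distance at least $c_2\varepsilon/2$ from $\mathcal O$, however small $\delta$ is. \fim

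\begin{rema}
The standing waves of the Klein-Gordon-Schr\"odinger system
\[
iu_t+u_{xx}+uv=0,\qquad v_{tt}-v_{xx}+bv=|u|^2\qquad(b>0)
\]
also solve \eqref{P}, and its energy is \eqref{E} with $c=0$ and $W=v_t$. Theorems \ref{t3} and \ref{t4} hold for these standing waves with the same proofs. One only drops the constraint on the mean of $\chi$ and replaces $\partial_x^{-1}\chi$ by $\chi$, and $W-\bar W$ by $W$, in the last subsection.
\end{rema}

\end{document}
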